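\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tv}[1]{\Vert #1\Vert_{\mathrm{TV}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the limit profile for the Burnside process\\ on Sylow double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howes determined the limit profile of the Burnside process on Sylow \(p\)-double cosets of \(S_{pk}\), \(k<p\), together with an explicit error bound. This article derives both results from one first moment inequality. The argument needs no lumping and no enumeration of double cosets. It covers every prime \(p\) and every \(n\) with \(p\le n<p^2\). It also reduces the error to \(p/(p-2)!\), which does not depend on the number of steps and is asymptotically best possible.
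\end{abstract}

\section{Introduction and main results}

The Burnside process of Jerrum \cite{Jerrum} is a Markov chain for picking an orbit of a group action uniformly at random. Suppose that a finite group \(G\) acts on a finite set \(\X\). A move from \(x\) to \(y\) has two stages:
\begin{enumerate}
    \item Draw a uniform element of the stabilizer of \(x\).
    \item Let \(y\) be uniform among the points fixed by that element.
\end{enumerate}
The stationary distribution \(\pi\) gives every orbit the same mass and is uniform within each orbit.

In the \emph{Sylow--Burnside process}, \(\X=S_n\) and \(G=H\times H\), where \(H\) is a Sylow \(p\)-subgroup of \(S_n\). The pair \((h,g)\) sends \(\sigma\) to \(h^{-1}\sigma g\), so the orbits are the double cosets \(H\sigma H\). Write \(P\) for the transition kernel and \(P^t_\sigma\) for the law of the chain after \(t\) steps from \(\sigma\). For real \(t\ge0\), put
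\[
    d(t)=\max_{\sigma\in S_n}\tv{P^{\lfloor t\rfloor}_\sigma-\pi},
    \qquad\text{where}\qquad
    \tv{\mu-\nu}=\sum_{x}(\mu(x)-\nu(x))_+ .
\]
Throughout, \(p\) is prime, \(p\le n<p^2\) and \(k=\lfloor n/p\rfloor\), so that \(1\le k<p\). For \(n=pk\), the following limit profile is the main theorem of Howes \cite[Theorem~1.1]{Howes}.

\begin{theorem}\label{thm:profile}
Let \(p\to\infty\) along a sequence of pairs \((p,n)\) as above.
\begin{enumerate}
    \item If \(k\) is eventually constant, then \(d(cp)\to 1-(1-e^{-c})^k\) for each \(c\ge0\).
    \item If \(k\to\infty\), then \(d(p\log k+cp)\to 1-\exp(-e^{-c})\) for each \(c\in\mathbb{R}\).
\end{enumerate}
\end{theorem}

In particular, there is cutoff at time \(p\log k\) with window \(p\) in the second case, and no cutoff in the first. As in \cite{Howes}, the limits come from an estimate that holds for each starting state.

\begin{theorem}\label{thm:bound}
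Let \(\sigma\in S_n\) satisfy \(|H\sigma H|=p^a\). For every integer \(t\ge1\),
\begin{equation}\label{eq:bound}
    \left|\,\tv{P^t_\sigma-\pi}-1+\left(1-\left(1-\frac1p\right)^t\right)^{2k-a}\right|\le\frac{p}{(p-2)!}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
    \item Howes \cite[Theorem~1.3]{Howes} proves \eqref{eq:bound} for \(n=pk\) and \(p\ge11\), with right-hand side
    \[
        \frac{4p^4}{(p-1)!}+\frac{t}{(p-2)!}.
    \]
    The first term alone exceeds \(p/(p-2)!\), so Theorem~\ref{thm:bound} contains that result.
    \item At \(p=11\), the earlier bound is above \(0.016\) and grows with \(t\). The bound in \eqref{eq:bound} is below \(3.1\times10^{-5}\) at all times.
\end{enumerate}
\end{remark}

After an overview of the argument, Section~\ref{sec:background} recalls the background. Sections~\ref{sec:process} and~\ref{sec:proofs} contain the complete proofs. Section~\ref{sec:example} shows that the error term is sharp, and Section~\ref{sec:nonabelian} explains where the method stops.

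\subsection{Proof overview}

The group \(H\) is generated by \(k\) disjoint \(p\)-cycles. Call one of them \emph{active} at \(\sigma\) if its conjugate by \(\sigma\) is again in \(H\). In one step, each active cycle is forced to stay active with probability \(1-1/p\), independently of the others. On average, at most \(1/(p-2)!\) further cycles are active by accident.

This gives a drift inequality for the number of active cycles, which is used twice. At stationarity, it shows that there is rarely an active cycle. From a fixed start, it shows that the active cycles are, with high probability, exactly those that have been forced at every step. Their number is binomial, and the chance that it is nonzero is the main term in \eqref{eq:bound}.

The only earlier proof known to us is the one in \cite{Howes}. It lumps the chain by double coset size, computes the lumped kernel and compares it with an auxiliary absorbing chain. It controls \(\pi\) through a series of estimates on the inclusion--exclusion formula of Diaconis, Giannelli, Guralnick, Law, Navarro, Sambale and Spink \cite[Theorem~3.1]{DGG}. The drift inequality replaces all of these steps.

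Several ingredients are taken from those two papers, and are reproved here. The description of stabilizers by active cycles is in \cite[Section~3.1]{DGG} and \cite[Section~3.1]{Howes}. The constant \(1/(p-2)!\) is that of \cite[Theorem~3.3]{DGG}, which treats a uniform permutation and which Howes applies to a single step of the chain. Howes also found the independent coin flips behind the main term \cite[Lemmas~3.1 and~4.5]{Howes}. The last step of our proof, which uses that \(P^t_\sigma\) is constant on the largest double cosets, is a form of \cite[Lemmas~4.1 and~4.2]{Howes}. Bounding a stationary mean by a drift inequality is a standard device \cite[Chapter~14]{MT}.

\section{Background}\label{sec:background}

\subsection{The Burnside process}

Let \(G_x\) be the stabilizer of \(x\), let \(\X^\gamma\) be the fixed set of \(\gamma\in G\), and let \(Z\) be the number of orbits. Then
\begin{equation}\label{eq:kernel}
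    P(x,y)=\frac1{|G_x|}\sum_{\gamma\in G_x\cap G_y}\frac1{|\X^\gamma|},
    \qquad
    \pi(x)=\frac{|G_x|}{Z|G|}.
\end{equation}
The product \(\pi(x)P(x,y)\) is symmetric in \(x\) and \(y\), which gives \(\pi P=\pi\).

The rate of convergence depends on the action. Goldberg and Jerrum \cite{GJ} constructed actions for which it is slow. Diaconis \cite{Diaconis} proved fast convergence for the Bose--Einstein chain by minorization, and Feng and Paguyo \cite{FP} give recent bounds for that chain along with a survey of other examples.

\subsection{Sylow double cosets}

Since \(n<p^2\), the largest power of \(p\) dividing \(n!\) is \(p^k\). Sylow \(p\)-subgroups are conjugate, so after relabeling the points we have
\[
    H=\langle\eta_1,\dots,\eta_k\rangle
\]
for disjoint \(p\)-cycles \(\eta_1,\dots,\eta_k\). Every \(g\in H\) has a unique expression \(g=\prod_j\eta_j^{i_j}\) with \(0\le i_j<p\).

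The pair \((h,g)\) fixes \(\sigma\) exactly when \(h=\sigma g\sigma^{-1}\). A step of the chain from \(\sigma\) therefore takes the following form (compare the general description for double cosets in \cite{DH}):
\begin{enumerate}
    \item Draw \(g\) uniformly from \(\{g\in H:\sigma g\sigma^{-1}\in H\}\), and put \(h=\sigma g\sigma^{-1}\).
    \item Draw the new state \(\tau\) uniformly from \(\{\tau\in S_n:\tau g\tau^{-1}=h\}\).
\end{enumerate}

\section{One step of the Sylow--Burnside process}\label{sec:process}

Put \(q=1-1/p\). For \(\sigma\in S_n\) and \(g=\prod_j\eta_j^{i_j}\in H\), define
\[
    A(\sigma)=\{j:\sigma\eta_j\sigma^{-1}\in H\},\qquad
    r(\sigma)=|A(\sigma)|,\qquad
    J(g)=\{j:i_j\neq0\}.
\]
Thus \(A(\sigma)\) indexes the active cycles.

\begin{lemma}\label{lem:stabilizer}
We have \(|H\sigma H|=p^{2k-r(\sigma)}\). In a step from \(\sigma\) through \(g\) to \(\tau\),
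\begin{enumerate}
    \item[(a)] \(J(g)\) is obtained from \(A(\sigma)\) by keeping each index independently with probability \(q\);
    \item[(b)] \(J(g)\subseteq A(\tau)\).
\end{enumerate}
\end{lemma}

\begin{proof}
A permutation lies in \(H\) if and only if each of its cycles does. The nontrivial cycles of \(\sigma g\sigma^{-1}\) are \(\sigma\eta_j^{i_j}\sigma^{-1}\) for \(j\in J(g)\), and \(\eta_j^{i_j}\) generates \(\langle\eta_j\rangle\) because \(p\) is prime. Hence, for all \(\sigma\in S_n\) and \(g\in H\),
\begin{equation}\label{eq:active}
    \sigma g\sigma^{-1}\in H\iff J(g)\subseteq A(\sigma).
\end{equation}
So the stabilizer of \(\sigma\) has order \(p^{r(\sigma)}\) and its orbit has size \(p^{2k-r(\sigma)}\). In a step from \(\sigma\), the exponents \(i_j\) with \(j\in A(\sigma)\) are independent and uniform, and the others vanish. This is (a). Since \(\tau g\tau^{-1}=h\in H\), applying \eqref{eq:active} to \(\tau\) gives (b).
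\end{proof}

The next lemma is the only estimate that the proof needs.

\begin{lemma}\label{lem:drift}
If \(\tau\) is the result of one step from \(\sigma\), then
\[
    \E\,r(\tau)\le q\,r(\sigma)+\frac1{(p-2)!}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stabilizer}(a), \(\E|J(g)|=q\,r(\sigma)\). It remains to bound the mean size of \(A(\tau)\setminus J(g)\). Condition on \(g\) and put \(m=k-|J(g)|\). We may assume \(m\ge1\), as otherwise this set is empty.

The fixed point sets \(\Fix(g)\) and \(\Fix(h)\) have the same size \(N\ge mp\), and \(\tau\) restricts to a uniformly random bijection between them. For \(j\notin J(g)\), the cycle \(\eta_j\) is supported in \(\Fix(g)\). Therefore \(\tau\eta_j\tau^{-1}\) is uniform among the \(\binom Np(p-1)!\) cycles of length \(p\) in \(\Fix(h)\). Exactly \(m(p-1)\) of these lie in \(H\), namely the nontrivial powers of the \(m\) cycles \(\eta_l\) with \(l\notin J(h)\). Summing over the \(m\) choices of \(j\),
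\[
    \E\bigl[\,|A(\tau)\setminus J(g)|\bigm| g\bigr]
    =\frac{m^2}{\binom Np(p-2)!}\le\frac1{(p-2)!},
\]
because \(\binom Np\ge\binom{mp}{p}\ge m^p\ge m^2\).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Write
\[
    \delta=\frac{p}{(p-2)!},\qquad
    F_r(t)=1-(1-q^t)^r,\qquad
    D=\{\tau\in S_n:r(\tau)\ge1\}.
\]

\subsection{Proof of Theorem~\ref{thm:bound}}

Let \(r=r(\sigma)\), which equals \(2k-a\) by Lemma~\ref{lem:stabilizer}. We must show that \(\tv{P^t_\sigma-\pi}\) is within \(\delta\) of \(F_r(t)\).

\paragraph{The stationary mass of \(D\).}
Let \(M\) be the mean number of active cycles under \(\pi\). Averaging Lemma~\ref{lem:drift} over \(\pi\) gives \(M\le qM+1/(p-2)!\). Hence
\begin{equation}\label{eq:pi}
    \pi(D)\le M\le\delta .
\end{equation}

\paragraph{The mass of \(D\) at time \(t\).}
Let \(\sigma=\sigma_0,\sigma_1,\dots\) be the chain, and let \(g_s\) be the element drawn between \(\sigma_{s-1}\) and \(\sigma_s\). Put
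\[
    L_0=A(\sigma),\qquad L_s=L_{s-1}\cap J(g_s).
\]
Lemma~\ref{lem:stabilizer}(b) shows that \(L_s\subseteq A(\sigma_s)\) for all \(s\). So by Lemma~\ref{lem:stabilizer}(a), given the past, each index in \(L_s\) remains in \(L_{s+1}\) independently with probability \(q\). Thus \(|L_t|\) is binomial with parameters \(r\) and \(q^t\), and \(\Prob(L_t\neq\emptyset)=F_r(t)\).

Iterating Lemma~\ref{lem:drift} gives \(\E\,r(\sigma_t)\le q^tr+\delta\). Consequently
\[
    \Prob\bigl(L_t\neq A(\sigma_t)\bigr)\le\E\,r(\sigma_t)-\E|L_t|\le\delta .
\]
As \(L_t\subseteq A(\sigma_t)\), it follows that
\begin{equation}\label{eq:Pt}
    F_r(t)\le P^t_\sigma(D)\le F_r(t)+\delta .
\end{equation}

\paragraph{The distance.}
By \eqref{eq:pi} and \eqref{eq:Pt},
\[
    \tv{P^t_\sigma-\pi}\ge P^t_\sigma(D)-\pi(D)\ge F_r(t)-\delta .
\]
States outside \(D\) have trivial stabilizer, so \eqref{eq:kernel} shows that \(P^t_\sigma\) (for \(t\ge1\)) and \(\pi\) are both constant there. Label the two measures \(\mu\) and \(\nu\) so that \(\mu\le\nu\) outside \(D\). Then, again by \eqref{eq:pi} and \eqref{eq:Pt},
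\[
    \tv{P^t_\sigma-\pi}=\sum_{\tau\in D}(\mu(\tau)-\nu(\tau))_+\le\mu(D)\le F_r(t)+\delta .
\]
This proves the theorem.\qed

\begin{remark}
The quantity \(\pi(D)\) is the proportion of double cosets of size less than \(p^{2k}\). So \eqref{eq:pi} also sharpens \cite[Proposition~2.3]{Howes}, which bounds this proportion by \(2p^4/(p-1)!\).
\end{remark}

\subsection{Proof of Theorem~\ref{thm:profile}}

The function \(F_r(t)\) increases with \(r\), and \(r(\sigma)\le k\) with equality at \(\sigma=\id\). Theorem~\ref{thm:bound} therefore gives \(|d(t)-F_k(t)|\le\delta\) for all integers \(t\ge1\), and \(\delta\to0\) as \(p\to\infty\).

Suppose \(k\) is constant. For \(c>0\) we have \(q^{\lfloor cp\rfloor}\to e^{-c}\), which gives the first limit. For \(c=0\), use \(d(0)=1-\min_\sigma\pi(\sigma)\ge1-1/n!\).

Suppose \(k\to\infty\), and let \(t=\lfloor p\log k+cp\rfloor\). Since \(\log q=-1/p+O(p^{-2})\) and \(k<p\),
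\[
    t\log q=-\log k-c+O\!\left(\frac{\log p}{p}\right).
\]
Hence \(kq^t\to e^{-c}\), and so \((1-q^t)^k\to\exp(-e^{-c})\).\qed

\section{An example: sharpness of the error term}\label{sec:example}

Take \(n=p\ge5\). Here \(D\) is the normalizer of \(H\), which has \(p(p-1)\) elements. Each of them has \(p\) times the stationary mass of a permutation outside \(D\). From \(\sigma\notin D\), one step of the chain produces a uniform permutation. Therefore
\[
    \tv{P^1_\sigma-\pi}=\pi(D)-\frac{|D|}{p!}
    =\frac{p}{(p-2)!+p-1}-\frac1{(p-2)!},
\]
in agreement with the exact formula in \cite[Section~5.1]{Howes}. Since \(a=2k\), this number is the left-hand side of \eqref{eq:bound}. Its ratio to \(p/(p-2)!\) tends to \(1\) as \(p\to\infty\), so \eqref{eq:bound} cannot be improved by a constant factor.

\section{The non-Abelian case}\label{sec:nonabelian}

Lemma~\ref{lem:stabilizer} relies on the fact that every cycle of an element of \(H\) belongs to \(H\). This fails at \(n=p^2\), where \(H=C_p\wr C_p\) preserves a partition into \(p\) blocks. An element of order \(p\) that rotates the blocks has cycles meeting each block once, and no such cycle preserves the partition. The questions raised in \cite[Section~7]{Howes} for \(n\ge p^2\) are not settled here. The proof above does suggest looking for a drift inequality in that range, since one would bound the stationary mass of the small double cosets without counting them.

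\end{document}
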